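\documentclass{article}
\usepackage{fullpage,amsthm,amsfonts,amsmath,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{open}[theorem]{Open Problem}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ecc}{ecc}
\DeclareMathOperator{\est}{est}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\eps}{\varepsilon}

\title{A linear-size distance oracle for disc graphs with arbitrary radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weighted disc graphs are a standard model for wireless networks. When all radii are equal, they have $(1+\eps)$-approximate distance oracles with linear size and constant query time, which come from well-separated pair decompositions. When the radii vary, such a decomposition may need quadratically many pairs, and to our knowledge no $(1+\eps)$-approximate oracle with subquadratic size and constant query time was known.

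We give an oracle with $O(n)$ size and $O(1)$ query time for every fixed $\eps>0$, with no assumption on the radii or the spread. It can be built deterministically in $O(n\polylog n)$ time. In the same time we obtain a $(1+\eps)$-approximation of the diameter and of all eccentricities. For balls in $\mathbb R^d$, the oracle has size $O(n^{2-2/d})$.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

The disc graph of $n$ discs has a vertex at each centre and an edge for each intersecting pair. The length of an edge is the distance between the two centres. Such a graph may have $\Theta(n^2)$ edges, although it is described by $3n$ numbers. One would like to answer distance queries quickly while storing little more than this description. How well this can be done has so far depended on the radii.

\textbf{Equal radii.} Gao and Zhang~\cite{GZ} showed that unit disc graphs have a well-separated pair decomposition (WSPD) with $O(n\log n)$ pairs. One stored distance per pair gives a $(1+\eps)$-approximate distance oracle with constant query time. Chan and Skrepetos~\cite{CS} made the preprocessing time near-linear, and de Berg, Gudmundsson and Wong~\cite{BGW} recently made the size linear.

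\textbf{Arbitrary radii.} Real transmitters have different ranges, and here the WSPD fails. Take a unit disc and $n-1$ tiny disjoint discs centred on its boundary. The graph is a star, so every WSPD with separation greater than~$1$ has $\Omega(n^2)$ pairs. The obstacle was already noted in 2006 by F\"urer and Kasiviswanathan~\cite{FK}, whose spanners allow arbitrary radii but whose distance data structures do not.

\begin{open}\label{open}
Do weighted disc graphs with arbitrary radii have a $(1+\eps)$-approximate distance oracle with near-linear size and constant query time?
\end{open}

\subsection{Contributions}

The answer to Open Problem~\ref{open} is yes. Our oracle has size $O(n\eps^{-2}\log(1/\eps))$, which equals the best bound known for unit discs~\cite{BGW}, including the dependence on $\eps$. Its query time is $O(\eps^{-2})$ and its preprocessing time is $O(n(\eps^{-1}\log n)^{O(1)})$. For fixed $\eps$, we also approximate the diameter, the radius and all eccentricities within a factor of $1+\eps$ in $O(n\polylog n)$ time. We know of no earlier algorithm that does this in truly subquadratic time for arbitrary radii.

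For balls of arbitrary radii in $\mathbb R^d$ and fixed $\eps$, the oracle has size $O(n^{2-2/d})$. This is the size of the WSPD of Gao and Zhang~\cite{GZ} for unit balls. Table~\ref{table} compares the bounds in the plane.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l||c|c|c|c|}
\hline
Graph class & Size & Query & Preprocessing & Reference\\ \hline
Unit discs & $O(n\log n)$ & $O(1)$ & $O(n\log^3 n)$ & \cite{CS}\\ \hline
Unit discs & $O(n)$ & $O(1)$ & $O(n\log^3 n)$ & \cite{BGW}\\ \hline
Low density & $O(n\log n)$ & $O(1)$ & $O(n^{3/2}\log n)$ & \cite{GW}\\ \hline
Arbitrary discs & $O(n)$ & $O(n\polylog n)$ & none & \cite{AOX,Wang}\\ \hline
Arbitrary discs & $O(n)$ & $O(1)$ & $O(n\polylog n)$ & Theorem~\ref{thm:disc}\\ \hline
\end{tabular}
\caption{$(1+\eps)$-approximate distance queries for fixed $\eps$. Some of the earlier time bounds are expected. The fourth row runs an exact shortest path algorithm for each query.}
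\label{table}
\end{table}

\subsection{Previous work}

Our starting point is the WSPD of Gudmundsson and Wong~\cite{GW} for low density graphs. They split each Euclidean cell into clusters of small graph diameter. Every cluster owns a long path, and a length bound of Driemel, Har-Peled and Wenk~\cite{DHW} limits the total length of these paths. A cell with $m$ vertices nearby therefore has $O(\sqrt m)$ clusters, so it can pay for a table of all pairs of clusters. A related count underlies the result for unit discs~\cite{GZ}. We carry this idea over to a metric that has no small WSPD. Lemma~\ref{lem:packing} is our counterpart of their length and clustering bounds.

For unit discs, linear-size WSPDs were found by de Berg, Gudmundsson and Wong~\cite{BGW} and by Gao~\cite{Gao}. For arbitrary discs, single-source shortest paths take near-linear time~\cite{AOX,Wang}. The oracles that we know of for arbitrary discs concern the hop distance~\cite{ABT,BJL}, which is a different metric.

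Peleg and Roditty~\cite{PR} asked for a distance oracle for transmission graphs, the directed relatives of disc graphs. An, Kadria, Mulzer and Roditty~\cite{AKMR} recently gave a $(1+\eps)$-approximate one with $O(n^{5/3}\log n)$ size and $O(n^{1/3}\log\log n)$ query time, for polynomial spread. Their grouping of discs by grid cells at each distance scale is similar in spirit to our hubs. Our results do not cover directed graphs.

We borrow several other techniques. Hubs resemble transit nodes~\cite{BFMSS}. Clustering a minimum spanning tree level by level is common in light spanner constructions~\cite{LS}. Packing rounded distances into words, and starting a query with a coarse estimate, both appear in planar oracles~\cite{Thorup,LW}. Computing each distance scale from an earlier one is familiar from hopsets~\cite{Cohen}. Lemmas~\ref{lem:coarse}, \ref{lem:additive} and~\ref{lem:spanner} adapt constructions from~\cite{TZ}, \cite{DHZ,CZ} and~\cite{FK}, respectively. We prove them in the form that we need.

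\subsection{Other graph classes}

Our proofs use neither planarity nor the roundness of discs. They apply to a class that we call slender graphs. Besides ball graphs, the class contains intersection graphs of fat convex objects of any sizes, the disc neighbourhood systems of bounded ply of Eppstein and Goodrich~\cite{EG}, and low density graphs. See Lemma~\ref{lem:classes}.

\section{Definitions}

The dimension $d\ge2$ is a constant, $0<\eps\le1/2$, and logarithms are binary. We write $|uv|$ for Euclidean distance. A \emph{geometric graph} is a connected graph on $n\ge2$ points of $\mathbb R^d$ in which each edge $uv$ has length $|uv|$. We write $|\pi|$ for the length of a path $\pi$, and $\dist(u,v)$ for the graph distance.

\begin{definition}[Ball graph]
Given closed balls with centres $p$ and radii $r_p$, the ball graph joins $p$ and $q$ by an edge of length $|pq|$ whenever $|pq|\le r_p+r_q$. For $d=2$ it is called a disc graph.
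\end{definition}

We treat the components of a ball graph separately. Among concentric balls we keep only the largest, since the others are at distance zero from it and have no further neighbours.

\begin{definition}[Approximate distance oracle]
A $(1+\eps)$-approximate distance oracle is a data structure that returns, for any two vertices $u$ and $v$, a value between $\dist(u,v)$ and $(1+\eps)\dist(u,v)$.
\end{definition}

The next definition permits many long edges in one place, as long as they are attached to a few well-connected groups of vertices.

\begin{definition}[Slender graph]\label{def:slender}
A geometric graph is $\lambda$-slender if each vertex can be given a nonnegative number, its \emph{reach}, so that the following hold.
\begin{enumerate}[noitemsep,label=(\alph*)]
\item Every edge $e$ has an endpoint with reach at least $|e|$. We fix one and call it the \emph{head} of $e$.
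\item Let $r>0$. If a set of vertices lies in an axis-parallel cube of side $r$, has all reaches at least $r$, and has all pairwise graph distances greater than $r$, then it has at most $\lambda$ elements.
\end{enumerate}
\end{definition}

The reaches are part of the input. We use a real RAM with unit-cost floor, logarithm and exponent operations, together with integer words of $\Theta(\log(n/\eps))$ bits. The size of a structure is the number of reals and words that it stores. Bits are packed only into integer words.

\begin{fact}[\cite{LCA,LA}]\label{fact:tree}
A rooted tree can be preprocessed in linear time and space so that the lowest common ancestor of two nodes, and the ancestor of a node at a given depth, can be found in $O(1)$ time.
\end{fact}

\begin{fact}[\cite{HMP}]\label{fact:dict}
A dictionary on $N$ word-sized keys, with $O(N)$ size and $O(1)$ lookup time, can be built deterministically in $O(N\log N)$ time.
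\end{fact}

We also use the greedy hitting set algorithm. Given at most $k$ subsets of a $k$-element set, each of size at least $s$, it finds $O((k/s)\log k)$ elements that hit them all, in $O(k^2\log k)$ time.

Throughout, $T$ is a minimum spanning tree of the graph, and its edges are called \emph{tree edges}. Let $T_{\le r}$ be the forest of tree edges of length at most $r$. Let $b(u,v)$ be the length of the longest edge on the tree path from $u$ to $v$. Every path from $u$ to $v$ has an edge of length at least $b(u,v)$. Hence
\[
b(u,v)\le\dist(u,v)\le n\cdot b(u,v),
\]
and vertices in different components of $T_{\le r}$ have graph distance greater than $r$. Applying Fact~\ref{fact:tree} to the merge tree of Kruskal's algorithm gives $b(u,v)$ in $O(1)$ time.

\section{Technical overview}

We describe the planar case. Suppose that $\dist(u,v)$ is about $D$, and let $\delta$ be about $\eps D$. A shortest path from $u$ to $v$ either has an edge longer than $\delta$ or does not.

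A long edge belongs to a large disc, and large discs with nearby centres intersect. So $O(\eps^{-2})$ hubs near $u$ are enough to account for all paths of the first kind. This takes care of the star.

For paths of the second kind we use the square root idea of~\cite{GW}. We cut $T$ into clusters of diameter $O(\delta)$, and call a cluster open if a short edge leaves it. A square of side $O(D)$ may contain $\Omega(n)$ clusters, as the star shows. However, we prove in Section~\ref{sec:count} that it contains only $O(\sqrt m)$ open clusters, where $m$ counts the nearby tree edges of length between $\delta/n$ and $\delta$. Tables for all pairs of open clusters then have $O(n\log n)$ entries over all scales. An entry is a distance of known scale, so $O(\log(1/\eps))$ bits suffice, and the tables fit into $O(n)$ words.

A query must also find $D$. Let $k$ be the number of open clusters in a square. Although $\sum k^2$ is only bounded by $O(n\log n)$, we show that $\sum k^{7/4}=O(n)$. Every square can thus afford its own constant-stretch oracle, and one such oracle reveals $D$.

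In Section~\ref{sec:construct} we fill the tables. Running Dijkstra's algorithm from each open cluster would cost about $n^{3/2}$. Instead we join the open clusters of a square by estimates from a finer scale, and compute their distances with additive error in $O(k^2\polylog k)$ time. The errors could build up over $\Omega(n)$ scales. We control them with a potential that charges each edge for the scales above its own length.

\begin{theorem}[restatement of Theorem~\ref{thm:slender}]
A $\lambda$-slender graph in $\mathbb R^d$ with $n$ vertices and $m$ edges has a $(1+\eps)$-approximate distance oracle of size $O\big((\lambda\eps^{-d}n+\lambda^{2/d}\eps^{-2}n^{2-2/d})\log(1/\eps)\big)$ with query time $O(\lambda\eps^{-d})$. It can be built deterministically in $O\big((m+n^{2-2/d})(\lambda\eps^{-1}\log n)^{O(1)}\big)$ time.
\end{theorem}

In Section~\ref{sec:discs} we apply this theorem to a sparse spanner of the disc graph, and we derive the results on eccentricities.

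\section{An oracle of linear size}\label{sec:size}

In this section and the next, $G$ is a $\lambda$-slender graph with vertex set $V$ and $m$ edges. Let $K\ge128$ be a power of two. For each integer $j$, called a \emph{level}, put
\[
\delta_j=2^j\qquad\text{and}\qquad D_j=K\delta_j.
\]

\subsection{Clustering the spanning tree}

An edge \emph{leaves} a set if exactly one of its endpoints is in the set. A cluster on level $j$ is \emph{open} if a tree edge of length at most $\delta_j$ leaves it, and \emph{closed} otherwise.

\begin{lemma}\label{lem:clusters}
There are partitions $\mathcal P_j$ of $V$ into clusters, each partition refining the next, with the following properties.
\begin{enumerate}[noitemsep,label=(\alph*)]
\item Each cluster of $\mathcal P_j$ induces a subtree of $T_{\le\delta_j}$ with diameter at most $36\delta_j$.
\item Each open cluster of $\mathcal P_j$ contains a tree path of length at least $8\delta_j$.
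\item There are at most $n/4$ open clusters, summed over all levels.
\end{enumerate}
Given $T$, the sequence of merges that defines the partitions can be computed in $O(n\log n)$ time.
\end{lemma}

\begin{proof}
If $\delta_j$ is less than the shortest edge, the clusters are singletons. Otherwise we obtain $\mathcal P_j$ from $\mathcal P_{j-1}$ in two passes. Write $\delta=\delta_j$. Call a tree edge short if its length is at most $\delta$. Call a cluster small if its diameter in $T$ is less than $8\delta$, and large otherwise.

The first pass visits the short edges in turn, and merges the two clusters at the ends of an edge if both are currently small. A merged cluster has diameter less than $17\delta$, and a cluster of $\mathcal P_{j-1}$ has diameter at most $18\delta$. Large clusters stay large, so after this pass no short edge joins two small clusters.

In the second pass, every small cluster that is left by a short edge picks one such edge and joins the large cluster at its other end. Diameters are now at most $18\delta+2(8\delta+\delta)=36\delta$. The remaining small clusters are closed. This proves (a) and (b).

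The paths in (b) on one level are disjoint. The number of open clusters over all levels is therefore at most
\[
\sum_j\frac1{8\delta_j}\sum_{e\in T,\ |e|\le\delta_j}|e|=\frac18\sum_{e\in T}\ \sum_{j:\ \delta_j\ge|e|}\frac{|e|}{\delta_j}\le\frac n4.
\]

For the running time, level $j$ only needs the short edges between different clusters of $\mathcal P_{j-1}$. Such an edge has length in $(\delta_{j-1},\delta_j]$, or it joins two open clusters of $\mathcal P_{j-1}$. Edges of the latter kind form a forest on those clusters. By (c), we handle $O(n)$ edges in total, and we skip levels with no such edge. We keep the clusters in a union--find structure, each with a diametral pair of vertices. A diametral pair of a union of two clusters is found among the four old endpoints, and distances in $T$ are available from Fact~\ref{fact:tree}.
\end{proof}

Each cluster $C$ has an arbitrary \emph{representative} $c(C)\in C$. We cannot store every cluster on every level, so we keep only those that a query may need. A pair $(C,j)$ with $C\in\mathcal P_j$ is a \emph{node} if $C\notin\mathcal P_{j-1}$, or if a tree edge of length at most $D_j$ leaves $C$. In particular, every open cluster is a node.

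\begin{lemma}\label{lem:nodes}
There are $O(n\log K)$ nodes. A structure of this size, built in $O(n\log K\log n)$ time, answers the following in $O(1)$ time. Given $u$, $v$ and $j$, it decides whether $u$ and $v$ share a cluster of $\mathcal P_j$. If they do not and $D_j\ge b(u,v)$, then their two clusters are nodes on level $j$, and it returns these nodes.
\end{lemma}

\begin{proof}
Fewer than $n$ nodes are new clusters, and at most $n/4$ are open. Any other node is left by a tree edge with length in $(\delta_j,D_j]$. Each tree edge is in this range on $\log K$ levels. This bounds the number of nodes, and lets us list them during the sweep of Lemma~\ref{lem:clusters}.

Arrange the nodes in a tree whose leaves are the vertices, so that the ancestors of $u$ are the nodes containing $u$, in order of level. Apply Fact~\ref{fact:tree}. For $u\ne v$, the lowest common ancestor $z$ lies on the first level $j^*$ on which $u$ and $v$ share a cluster, because that cluster is new there.

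Suppose that $j<j^*$ and $D_j\ge b(u,v)$. On each level $i$ with $j\le i<j^*$, the tree path from $u$ to $v$ leaves the cluster of $u$ by an edge of length at most $D_i$. So all these clusters are nodes. The one on level $j$ is the ancestor of $u$ whose depth exceeds that of $z$ by $j^*-j$. The same holds for $v$.
\end{proof}

\subsection{Counting open clusters}\label{sec:count}

On level $j$, take a grid of half-open cells of side $2D_j$. A \emph{window} is a cube formed by $2^d$ cells. Every point lies in $2^d$ windows of the level, and every set of Euclidean diameter at most $2D_j$ lies in some window.

For a window $Q$ on level $j$, let $k(Q)$ be the number of open clusters of $\mathcal P_j$ whose representative lies in $Q$. These clusters are contained in the concentric cube $Q^+$ of side $5D_j$. For $s\ge0$, say that an edge has \emph{class} $s$ if its length is in $(2^{-s-1}\delta_j,2^{-s}\delta_j]$. Let $m_s(Q)$ be the number of tree edges of class $s$ inside $Q^+$.

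The length bound of~\cite{DHW,GW} counts all edges of a class by packing. That is impossible here, since one large disc can carry any number of them. We show that disjoint \emph{paths} of $T$ cannot use many of these edges.

\begin{lemma}\label{lem:packing}
Let $A=2\lambda(10K)^d$. Every window $Q$ satisfies
\[
4k(Q)\le\sum_{s\ge0}2^{-s}\min\{m_s(Q),\,2^{sd}A\}.
\]
\end{lemma}

\begin{proof}
Write $k=k(Q)$ and $\delta=\delta_j$. In each of the $k$ clusters, choose a tree path of length at least $8\delta$. These paths are disjoint, lie in $Q^+$, and have edges of length at most $\delta$. Let $t_s$ be the total number of their edges of class $s$. Clearly $t_s\le m_s(Q)$. We claim that $t_s\le2k+2^{sd}A$.

Let $r=2^{-s-1}\delta$. Mark each component of $T_{\le r}$ that contains a vertex of $Q^+$ with reach at least $r$, and choose one such vertex per marked component. The chosen vertices have pairwise graph distances greater than $r$. The cube $Q^+$ is a union of $(10K2^s)^d$ cubes of side $r$. By Definition~\ref{def:slender}b, the number $M$ of marked components is at most $2^{sd}A/2$.

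Contract every component of $T_{\le r}$. The result is a tree, in which our $k$ paths become edge-disjoint simple paths. Each of their edges of class $s$ survives, and its head lies in a marked component. So if the $i$-th path visits $\mu_i$ marked components, it has at most $2\mu_i$ edges of class $s$.

On each path, take the subpaths between consecutive marked components. Regard each subpath as a link between its two ends. The subpaths are edge-disjoint paths in a tree, so the links contain no cycle. Hence there are at most $M$ links, and $\sum_i(\mu_i-1)\le M$. This gives $t_s\le2\sum_i\mu_i\le2k+2M$, as claimed.

Adding up the lengths of the paths and dividing by $\delta$,
\[
8k\le\sum_{s\ge0}2^{-s}t_s\le\sum_{s\ge0}2^{-s}\big(2k+\min\{m_s(Q),2^{sd}A\}\big)=4k+\sum_{s\ge0}2^{-s}\min\{m_s(Q),2^{sd}A\}.\qedhere
\]
\end{proof}

We now sum over all windows of all levels.

\begin{lemma}\label{lem:sums}
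Every window has $k(Q)=O(\lambda^{1/d}Kn^{1-1/d})$. Moreover,
\[
\sum_Qk(Q)^2=O(\lambda^{2/d}K^2n^{2-2/d}\log n)\qquad\text{and}\qquad\sum_Qk(Q)^{7/4}=O(\lambda^{2/d}K^2n^{2-2/d}).
\]
\end{lemma}

\begin{proof}
For fixed $s$, a tree edge has class $s$ on one level, and it lies in $O(1)$ of the cubes $Q^+$ of that level. Therefore
\begin{equation}\label{eq:class}
\sum_Qm_s(Q)=O(n)\qquad\text{for each }s.
\end{equation}

Consider a window with $k=k(Q)\ge1$. Let $S=\lceil\log n\rceil$ and $\bar m=\sum_{s<S}m_s(Q)$. The terms with $s\ge S$ in Lemma~\ref{lem:packing} add up to at most $2^{-S}n\le1\le k$. Hence
\[
3k\le\sum_{s\ge0}2^{-s}\min\{\bar m,2^{sd}A\}\le4A^{1/d}\bar m^{1-1/d}.
\]
For the last step, split the sum where $2^s$ passes $(\bar m/A)^{1/d}$. Each part is a geometric series with sum at most $2A^{1/d}\bar m^{1-1/d}$. Since $\bar m\le n$, we obtain the bound on $k(Q)$, and also $k^2=O(A^{2/d}n^{1-2/d}\bar m)$. By~\eqref{eq:class}, the values $\bar m$ add up to $O(n\log n)$. This proves the first sum.

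For the second sum, let $\theta=6/(7d)$ and use $\min\{x,y\}\le x^{1-\theta}y^\theta$. Lemma~\ref{lem:packing} gives $k\le A^\theta\sum_s2^{-s/7}m_s(Q)^{1-\theta}$. The weights $2^{-s/7}$ have a constant sum, so Jensen's inequality yields
\[
k^{7/4}=O\Big(A^{3/(2d)}\sum_s2^{-s/7}m_s(Q)^{7/4-3/(2d)}\Big).
\]
As $d\ge2$, we have $7/4-3/(2d)\le2-2/d$. The power of the integer $m_s(Q)$ is thus at most $n^{1-2/d}m_s(Q)$. Summing over $Q$ with~\eqref{eq:class} finishes the proof.
\end{proof}

\subsection{Hubs and estimates}

Paths with a long edge are handled by a few vertices per level, the \emph{hubs}.

\begin{lemma}\label{lem:hubs}
There is a set of hubs for each level $j$, and a list of pairs $(h,a(C,h))$ for each node $(C,j)$, with the following properties.
\begin{enumerate}[noitemsep,label=(\alph*)]
\item Each edge with length in $(\delta_j,D_j]$ has an endpoint within graph distance $2\delta_j$ of a hub.
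\item Each axis-parallel cube of side $6D_j$ contains $O(\lambda K^d)$ hubs.
\item The list of $(C,j)$ includes every hub $h$ with $\dist(c(C),h)\le2D_j$, and no hub with $\dist(c(C),h)>3D_j$. Its values satisfy $\dist(c(C),h)\le a(C,h)\le\dist(c(C),h)+\delta_j$.
\end{enumerate}
In particular, each list has length $O(\lambda K^d)$.
\end{lemma}

\begin{proof}
Among the heads of the edges in (a), take a maximal set with pairwise graph distances greater than $\delta_j$. Maximality gives (a). Applying Definition~\ref{def:slender}b to $(6K)^d$ cubes of side $\delta_j$ gives (b). For (c), use exact distances.
\end{proof}

Suppose that each window $Q$ also has a \emph{table}. It holds an entry $t_Q(C,C')\ge\dist(c(C),c(C'))$, possibly infinite, for every two open clusters counted by $k(Q)$. We will choose the entries in two different ways. In both cases, we combine hubs and tables as follows.

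\begin{definition}[Estimate]\label{def:est}
Let $C$ and $C'$ be the clusters of $u$ and $v$ on level $j$. If $C=C'$, put $\est_j(u,v)=72\delta_j$. If $C\ne C'$ and $D_j<b(u,v)$, put $\est_j(u,v)=\infty$. Otherwise, put
\[
\est_j(u,v)=72\delta_j+\min\Big\{\min_h\big(a(C,h)+a(C',h)\big),\ \min_Qt_Q(C,C')\Big\}.
\]
Here $h$ ranges over the hubs on both lists, $Q$ ranges over the windows of level $j$ with an entry for $(C,C')$, and an empty minimum is infinite.
\end{definition}

By Lemma~\ref{lem:clusters}a, we always have $\est_j(u,v)\ge\dist(u,v)$. We sort each list by hub, and each open node records its $2^d$ windows and its row in their tables. With Lemma~\ref{lem:nodes}, an estimate can then be evaluated in $O(\lambda K^d)$ time.

\begin{lemma}\label{lem:cases}
Let $\pi$ be a path from $u$ to $v$ with $|\pi|\le D_j$. At least one of the following holds.
\begin{enumerate}[noitemsep,label=(\roman*)]
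\item $\est_j(u,v)\le|\pi|+150\delta_j$.
\item The clusters of $u$ and $v$ on level $j$ differ, and every edge of $\pi$ has length at most $\delta_j$. All clusters that meet $\pi$ are open, and their representatives lie in one window.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ and $C'$ be the clusters of $u$ and $v$. If $C=C'$ then (i) holds, so assume that $C\ne C'$. Note that $b(u,v)\le D_j$.

Suppose that $\pi$ has an edge longer than $\delta_j$. Then some vertex $w$ of $\pi$ is within $2\delta_j$ of a hub $h$. We have $\dist(c(C),h)\le|\pi[u,w]|+38\delta_j\le2D_j$, and similarly for $C'$. So $h$ is on both lists, and $a(C,h)+a(C',h)\le|\pi|+78\delta_j$. This gives (i).

Otherwise $\pi$ stays within one component of $T_{\le\delta_j}$. That component is a union of at least two clusters, so all of its clusters are open. The representatives of those meeting $\pi$ form a set of Euclidean diameter at most $|\pi|+72\delta_j\le2D_j$. This gives (ii).
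\end{proof}

\subsection{Putting it together}\label{sec:together}

To find the right level for a query, we use a version of the stretch-three oracle of Thorup and Zwick~\cite{TZ}.

\begin{lemma}\label{lem:coarse}
Let $X$ be a set of $k\ge2$ vertices. Suppose that we are given values $f(x,y)$ with $\dist(x,y)\le f(x,y)\le2\dist(x,y)$ for all $x,y\in X$. In $O(k^2\log k)$ time we can build a structure of size $O(k^{7/4})$ that returns, in $O(1)$ time, a value between $\dist(x,y)$ and $8\dist(x,y)$.
\end{lemma}

\begin{proof}
Let $B(x)$ consist of the $\lceil\sqrt k\rceil$ vertices $y$ with the smallest values $f(x,y)$. Take a greedy hitting set $Z$ of these sets, and choose $p(x)\in Z\cap B(x)$. Using Fact~\ref{fact:dict}, store $f(x,y)$ whenever $y\in B(x)$ or $x\in Z$. The size is $O(k^{3/2}\log k)=O(k^{7/4})$.

If $y\in B(x)$, return $f(x,y)$. Otherwise, return $f(x,p(x))+f(p(x),y)$. In this case $\dist(x,p(x))\le f(x,p(x))\le f(x,y)\le2\dist(x,y)$. The two terms are therefore at most $2\dist(x,y)$ and $6\dist(x,y)$.
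\end{proof}

Now let $K$ be the smallest power of two with $K\ge2^{19}/\eps$. Let $f$ be any function with
\begin{equation}\label{eq:f}
\dist(u,v)\le f(u,v)\le(1+1/K)\dist(u,v)\qquad\text{for all }u,v.
\end{equation}
The reader may take $f=\dist$ for now. For a window $Q$ on level $j$, let $t_Q(C,C')$ be $f(c(C),c(C'))$ rounded up to a multiple of $\delta_j$. If this exceeds $3D_j$, replace it by $\infty$.

\begin{lemma}\label{lem:accuracy}
With these tables, if $\dist(u,v)\le D_j$ then $\est_j(u,v)\le\dist(u,v)+150\delta_j$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cases} to a shortest path. In case (ii), the two representatives are at graph distance at most $\dist(u,v)+72\delta_j\le2D_j$. The function $f$ adds at most $2\delta_j$ and rounding adds at most $\delta_j$. So the entry is finite, and the estimate is at most $\dist(u,v)+147\delta_j$.
\end{proof}

\begin{theorem}\label{thm:size}
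A $\lambda$-slender graph in $\mathbb R^d$ with $n$ vertices has a $(1+\eps)$-approximate distance oracle of size $O\big((\lambda\eps^{-d}n+\lambda^{2/d}\eps^{-2}n^{2-2/d})\log(1/\eps)\big)$ with query time $O(\lambda\eps^{-d})$.
\end{theorem}

\begin{proof}
First, we describe what is stored. We keep the coordinates, the structure for $b(\cdot,\cdot)$, the nodes with their hub lists, and the tables above. For each window with $k(Q)\ge2$, we also keep the structure of Lemma~\ref{lem:coarse} on its $k(Q)$ representatives.

Second, we bound the size. The nodes and lists take $O(\lambda K^dn\log K)$ space. A table entry has at most $3K+2$ possible values, so we pack it into $O(\log K)$ bits. A nonempty table then takes $O(1+k(Q)^2\log K/\log n)$ words, and there are $O(n)$ nonempty tables by Lemma~\ref{lem:clusters}c. By Lemma~\ref{lem:sums}, the tables and the coarse structures together take $O(\lambda^{2/d}K^2n^{2-2/d}\log K)$ space.

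Third, we answer a query for $u\ne v$. Let $i$ be the lowest level with $\delta_i\ge\max\{|uv|,b(u,v)\}$. Then $\delta_i<2\dist(u,v)$. If $u$ and $v$ share a cluster on level $i$, put $\Delta=36\delta_i$. Otherwise their clusters lie in the same component of $T_{\le\delta_i}$, so both are open. Their representatives are within Euclidean distance $73\delta_i$, so they share a window. Put $\Delta=72\delta_i+g$, where $g$ is the answer of that window's coarse structure. In both cases,
\[
\dist(u,v)\le\Delta\le8(\dist(u,v)+72\delta_i)+72\delta_i\le1304\dist(u,v).
\]
Let $j$ be the lowest level with $D_j\ge\Delta$, and return $\est_j(u,v)$. By Lemma~\ref{lem:accuracy}, the error is at most
\[
150\delta_j\le150\cdot2608\dist(u,v)/K\le\eps\dist(u,v).
\]
Finding $j$ takes $O(1)$ time, and evaluating the estimate takes $O(\lambda K^d)$ time.
\end{proof}

\section{Constructing the oracle}\label{sec:construct}

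Two steps of Section~\ref{sec:size} still need an algorithm. We compute the hub lists in Section~\ref{sec:hubs}, and a function $f$ satisfying~\eqref{eq:f} in Section~\ref{sec:tables}. In both subsections, $K\ge128$ is again an arbitrary power of two.

\subsection{Hub lists}\label{sec:hubs}

We remove the dependence on the spread by the usual device of contracting very short edges, see for example~\cite{MS}.

\begin{lemma}\label{lem:hubtime}
Hubs and lists as in Lemma~\ref{lem:hubs} can be computed in $O(\lambda K^dm\log^2(nK))$ time.
\end{lemma}

\begin{proof}
Form a graph $G_j$ from $G$ by contracting each component of $T_{\le\delta_j/n}$ and keeping only the edges with length in $(\delta_j/n,2D_j]$. Let $\dist_j(u,v)$ be the distance in $G_j$ between the images of $u$ and $v$. A simple path of $G_j$ lifts to $G$ by adding fewer than $n$ contracted edges. Hence
\begin{equation}\label{eq:contract}
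\dist(u,v)\le\dist_j(u,v)+\delta_j,\qquad\text{and}\qquad\dist_j(u,v)\le\dist(u,v)\ \text{ if }\dist(u,v)\le2D_j.
\end{equation}

Go through the heads of the edges with length in $(\delta_j,D_j]$. If a head is not within $\dist_j$-distance $\delta_j$ of an earlier hub, make it a hub and run Dijkstra's algorithm from it in $G_j$, up to distance $2D_j$. When the search from $h$ reaches the image of $c(C)$, set $a(C,h)=\dist_j(c(C),h)+\delta_j$.

By~\eqref{eq:contract}, the hubs have pairwise graph distances greater than $\delta_j$, and every head is within $2\delta_j$ of a hub. So properties (a) and (b) hold as before. Property (c) also follows from~\eqref{eq:contract}.

If a search reaches the image of a vertex $x$, then its hub is within $3D_j$ of $x$. By (b), each vertex of $G_j$ is reached by $O(\lambda K^d)$ searches. Each edge of $G$ appears in $G_j$ on $O(\log(nK))$ levels. We sweep these levels in increasing order, maintain the contraction by union--find, and ignore isolated vertices. All other levels have no hubs. The time bound follows.
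\end{proof}

\subsection{Tables from a finer level}\label{sec:tables}

We can afford about $k(Q)^2$ time per window. This is enough for all-pairs shortest paths with a logarithmic additive error, by the method of Dor, Halperin and Zwick~\cite{DHZ}. See also~\cite{CZ} for weighted graphs.

\begin{lemma}\label{lem:additive}
Let $H$ be an undirected graph with $k\ge2$ vertices and edge weights in $(0,\omega]$. In $O(k^2\log^3k)$ time we can compute, for all pairs $x,y$, a value between $\dist_H(x,y)$ and $\dist_H(x,y)+2\omega\log k$.
\end{lemma}

\begin{proof}
Let $I=\lfloor\log k\rfloor$, let $Z_0$ be the set of all vertices, and let $Z_{I+1}=\emptyset$. For $1\le i\le I$, let $Z_i$ be a greedy hitting set for the neighbourhoods of the vertices of degree at least $2^i$. Then $|Z_i|=O(k2^{-i}\log k)$. Let $E_i$ contain all edges at vertices of degree less than $2^{i+1}$, and one edge from every other vertex to $Z_{i+1}$. Then $|E_i|=O(k2^i)$.

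For $i=I,\dots,0$ and each $x\in Z_i$, run Dijkstra's algorithm from $x$. Use the edges $E_i$, together with an edge of weight $g_{i+1}(z,x)$ from $x$ to each $z\in Z_{i+1}$. Call the resulting distances $g_i(x,\cdot)$. Each value of $i$ takes $O(k^2\log^2k)$ time, and every finite value is the length of a walk in $H$.

We show by downward induction that $g_i(x,y)\le\dist_H(x,y)+2\omega(I-i)$. Take a shortest path from $x$ to $y$. If all its vertices have degree less than $2^{i+1}$, then it lies in $E_i$. This is always the case for $i=I$. Otherwise, let $w$ be its last vertex of degree at least $2^{i+1}$, and let $wz\in E_i$ with $z\in Z_{i+1}$. The rest of the path lies in $E_i$, so
\[
g_i(x,y)\le g_{i+1}(z,x)+\omega+\dist_H(w,y)\le\dist_H(x,w)+\omega+2\omega(I-i-1)+\omega+\dist_H(w,y).
\]
We output $g_0$.
\end{proof}

The next lemma builds an auxiliary oracle. It is larger and slower than that of Theorem~\ref{thm:size}, and it is discarded after preprocessing.

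\begin{lemma}\label{lem:aux}
Let $0<\xi\le1$. In $O\big((m+n^{2-2/d})(\lambda\xi^{-1}\log n)^{O(1)}\big)$ time we can build a $(1+\xi)$-approximate distance oracle with query time $(\lambda\xi^{-1}\log n)^{O(1)}$.
\end{lemma}

\begin{proof}
Let $W\ge2$ be the smallest power of two with $W\ge610\log(nW)/\xi$. Then $W\ge610$ and $W=O(\xi^{-1}\log(n/\xi))$. Build the nodes and hub lists for $K=W^3$.

First, we fill the tables, in increasing order of level. For a window $Q$ on level $j$, write
\[
\delta=\delta_j,\qquad j'=j-2\log W,\qquad D'=D_{j'}=W\delta.
\]
Let $H_Q$ be the graph on the $k(Q)$ open clusters of $Q$ that joins $C$ and $C'$ by an edge of weight $\est_{j'}(c(C),c(C'))$, whenever this weight is at most $2D'$. Fill $t_Q$ by applying Lemma~\ref{lem:additive} to $H_Q$. Estimates never fall below true distances, so by induction neither do the entries. The additive error of Lemma~\ref{lem:additive} is at most $4W\delta\log n\le W^2\delta$.

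Second, we define the potential. For a path $\pi$ with $|\pi|\le D_j$, let
\[
\psi_j(\pi)=\sum_{e\in\pi}|e|\Big(1+\frac{600}W\log\frac{D_j}{|e|}\Big).
\]
Every term is at least $|e|$. We will use the following bound for simple paths:
\begin{equation}\label{eq:psi}
\text{if }|\pi|\le\ell\text{ and }3D_j/W\le\ell\le D_j,\quad\text{then}\quad\psi_j(\pi)\le\big(1+\tfrac{60}{61}\xi\big)\ell\le2\ell.
\end{equation}
Indeed, $\pi$ has fewer than $n$ edges. By concavity of the logarithm, $\sum_e|e|\log(D_j/|e|)\le|\pi|\log(3nD_j/|\pi|)$. The right side increases with $|\pi|$ up to $D_j$. It is therefore at most $\ell\log(nW)\le\ell\xi W/610$.

Third, we prove by induction on $j$ that every simple path $\pi$ from $u$ to $v$ with $|\pi|\le D_j$ satisfies
\begin{equation}\label{eq:invariant}
\est_j(u,v)\le\psi_j(\pi)+2D_j/W.
\end{equation}
Note that $2D_j/W=2W^2\delta$, so case (i) of Lemma~\ref{lem:cases} implies~\eqref{eq:invariant}. This also covers the base of the induction, where $D_j$ is less than the shortest edge and hence $u=v$.

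Consider case (ii), with window $Q$. The edges of $\pi$ have length at most $\delta\le D'/4$. Cut $\pi$ at vertices $u=p_0,p_1,\dots,p_q=v$ into pieces $\pi_1,\dots,\pi_q$ of length at most $D'/2$, all but the last of length at least $D'/4$. Then $q\le4|\pi|/(W\delta)+1$. Let $C_i$ be the cluster of $p_i$ on level $j$. Each $C_i$ is a vertex of $H_Q$.

Suppose that $C_{i-1}\ne C_i$. Walk from $c(C_{i-1})$ to $p_{i-1}$ in $T$, follow $\pi_i$, and walk from $p_i$ to $c(C_i)$ in $T$. The total length is at most $D'/2+72\delta\le D'$. By~\eqref{eq:psi} on level $j'$, each of the two tree paths has potential at most $72\delta$, and $\pi_i$ has potential at most $D'$. Removing cycles from the walk only lowers its potential. The induction hypothesis on level $j'$, where $2D'/W=2\delta$, now gives
\[
\est_{j'}(c(C_{i-1}),c(C_i))\le\psi_{j'}(\pi_i)+146\delta\le2D'.
\]
So $C_{i-1}C_i$ is an edge of $H_Q$. Summing over the pieces,
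\[
\dist_{H_Q}(C_0,C_q)\le\sum_i\psi_{j'}(\pi_i)+\frac{584}W|\pi|+146\delta\le\psi_j(\pi)+146\delta.
\]
The last step holds because passing from level $j'$ to level $j$ raises the term of each edge $e$ by at least $600|e|/W$. Adding the error of Lemma~\ref{lem:additive} and the $72\delta$ of Definition~\ref{def:est}, we get $\est_j(u,v)\le\psi_j(\pi)+218\delta+W^2\delta$. This proves~\eqref{eq:invariant}.

Fourth, we answer a query for $u\ne v$. Return the minimum of $\est_j(u,v)$ over the $O(\log n)$ levels with $b(u,v)\le D_j\le2n\cdot b(u,v)$. One of these levels has $\dist(u,v)\le D_j<2\dist(u,v)$. Applying~\eqref{eq:invariant} and~\eqref{eq:psi} to a shortest path, its estimate is at most
\[
\big(1+\tfrac{60}{61}\xi+4/W\big)\dist(u,v)\le(1+\xi)\dist(u,v).
\]

Finally, we bound the preprocessing time. A window takes $O(k(Q)^2(\lambda K^d+\log^3n))$ time. Since $K=(\xi^{-1}\log n)^{O(1)}$, the stated bound follows from Lemmas~\ref{lem:nodes}, \ref{lem:sums} and~\ref{lem:hubtime}.
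\end{proof}

\subsection{The complete algorithm}

\begin{theorem}\label{thm:slender}
A $\lambda$-slender graph in $\mathbb R^d$ with $n$ vertices and $m$ edges has a $(1+\eps)$-approximate distance oracle of size $O\big((\lambda\eps^{-d}n+\lambda^{2/d}\eps^{-2}n^{2-2/d})\log(1/\eps)\big)$ with query time $O(\lambda\eps^{-d})$. It can be built deterministically in $O\big((m+n^{2-2/d})(\lambda\eps^{-1}\log n)^{O(1)}\big)$ time.
\end{theorem}

\begin{proof}
Let $K=\Theta(1/\eps)$ be as in Section~\ref{sec:together}. Compute $T$ and the clusters. Apply Lemma~\ref{lem:aux} with $\xi=1/K$, and let $f$ be the answer of the auxiliary oracle. Then $f$ satisfies~\eqref{eq:f}.

Build the nodes and hub lists for $K$, using Lemmas~\ref{lem:nodes} and~\ref{lem:hubtime}. Find the nonempty windows by sorting the open clusters by level and grid cell. In each window, evaluate $f$ on all pairs of representatives, and build the table and the coarse structure. By Lemma~\ref{lem:sums}, this takes $O(\lambda^{2/d}K^2n^{2-2/d}\log n)$ evaluations. The result is the oracle of Theorem~\ref{thm:size}.
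\end{proof}

\section{Disc graphs and eccentricities}\label{sec:discs}

\subsection{Distance oracle}

A ball graph may have too many edges to list, so we pass to a spanner. We use the cone construction of F\"urer and Kasiviswanathan~\cite{FK}, implemented so that the running time does not depend on the radii. It needs the following primitive.

\begin{fact}[\cite{Fortune,AM}]\label{fact:batch}
Given $N$ red and blue balls in $\mathbb R^d$, one can decide for every red ball whether it meets a blue ball. This takes $O(N\log N)$ time for $d=2$, and $O(N^{2-2/d+\gamma})$ time for $d\ge3$ and any fixed $\gamma>0$.
\end{fact}

For $d=2$, this is point location in the additively weighted Voronoi diagram of the blue discs~\cite{Fortune}. For $d\ge3$, map a blue ball $q$ to $(q,r_q,|q|^2-r_q^2)\in\mathbb R^{d+2}$. The condition $|pq|^2\le(r_p+r_q)^2$ then defines a halfspace. Let $\kappa=\lfloor d/2\rfloor+1$ and $N\le s\le N^\kappa$. Agarwal and Matou\v sek~\cite{AM} answer halfspace emptiness queries in $\mathbb R^{d+2}$ in $O(Ns^{-1/\kappa}\log N)$ time after $O(s^{1+\gamma})$ preprocessing. Take $s=N^{2-2/(\kappa+1)}$, and note that $\kappa+1\le d$.

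\begin{lemma}\label{lem:spanner}
A connected ball graph in $\mathbb R^d$ has an $O(1)$-slender subgraph with $O(n\eps^{1-d})$ edges that preserves all distances within a factor of $1+\eps$. It can be computed in $O(\eps^{-1}n\polylog n)$ time for $d=2$, and in $O(\eps^{1-d}n^{2-2/d+\gamma})$ time for $d\ge3$ and any fixed $\gamma>0$.
\end{lemma}

\begin{proof}
Let $\theta=\eps/4$. Cover $\mathbb R^d$ by $O(\eps^{1-d})$ simplicial cones at the origin, each of angular diameter at most $\theta$, and fix an axis inside each cone. For each centre $p$ and cone $\Gamma$, consider the neighbours $q$ of $p$ with $q-p\in\Gamma$ and $r_q\ge r_p$. Keep the edge to the one with the smallest projection onto the axis.

First, we show that the ends of every edge $pq$ are joined by a kept path of length at most $(1+\eps)|pq|$. We use induction on $|pq|$. Assume that $r_p\le r_q$, and let $pq'$ be the edge kept in a cone containing $q-p$. If $q'=q$ we are done. Otherwise $|pq'|\cos\theta\le|pq|$, and the law of cosines gives
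\[
|q'q|\le|pq|-(\cos\theta-\sin\theta)|pq'|.
\]
In particular, $|q'q|<|pq|\le r_p+r_q\le r_{q'}+r_q$, so $q'q$ is a shorter edge. By induction, there is a kept path of length at most $|pq'|+(1+\eps)|q'q|$. This is at most $(1+\eps)|pq|$, because $(1+\eps)(\cos\theta-\sin\theta)\ge1$.

Second, we show that the subgraph is slender. Let the reach of $p$ be $2r_p$, so that Definition~\ref{def:slender}a holds. If two vertices have reach at least $r$ and Euclidean distance at most $r/2$, then their balls intersect. Their distance in the subgraph is then at most $r$. A cube of side $r$ splits into $\lceil2\sqrt d\rceil^d$ cubes of diameter at most $r/2$, so Definition~\ref{def:slender}b holds with this value of $\lambda$.

Third, we compute the edges for one cone. Sort the centres by projection, breaking ties arbitrarily. Build a range tree on $d+2$ coordinates, namely the $d$ linear forms that bound the cone, the radius, and the rank in the sorted order. For each $p$, we binary search among the ranks whose projection exceeds that of $p$. A step of the search asks whether the ball $p$ meets any ball in an orthogonal range, and this range is a union of $O(\polylog n)$ canonical sets. We run the $n$ searches together in $O(\log n)$ rounds. In each round we apply Fact~\ref{fact:batch} once per canonical set, to its balls and its queries. The instances of a round have total size $O(n\polylog n)$, which gives the time bound.
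\end{proof}

The same computation works on a disconnected ball graph, and it identifies the components. We now apply Lemma~\ref{lem:spanner} and then Theorem~\ref{thm:slender}, both with $\eps/3$. Since $(1+\eps/3)^2\le1+\eps$, we obtain our main result.

\begin{theorem}\label{thm:disc}
The weighted disc graph of $n$ discs with arbitrary radii has a $(1+\eps)$-approximate distance oracle of size $O(n\eps^{-2}\log(1/\eps))$ with query time $O(\eps^{-2})$. It can be built deterministically in $O(n(\eps^{-1}\log n)^{O(1)})$ time.

For $n$ balls in $\mathbb R^d$ with $d\ge3$, the size is $O((\eps^{-d}n+\eps^{-2}n^{2-2/d})\log(1/\eps))$ and the query time is $O(\eps^{-d})$. The preprocessing time is $O(\eps^{-O(1)}n^{2-2/d+\gamma})$ for any fixed $\gamma>0$.
\end{theorem}

\subsection{Eccentricities}

The eccentricity of $u$ is $\ecc(u)=\max_v\dist(u,v)$. The diameter and the radius are the largest and the smallest eccentricity.

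\begin{theorem}\label{thm:ecc}
Fix $\eps>0$. All eccentricities of a connected weighted disc graph, and hence its diameter and radius, can be approximated within a factor of $1+\eps$ in $O(n\polylog n)$ time. For ball graphs in $\mathbb R^d$ with $d\ge3$, the time is $O(n^{2-2/d+\gamma})$ for any fixed $\gamma>0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:spanner}, it suffices to treat an $O(1)$-slender graph with $O(n)$ edges. Build the oracle of Theorem~\ref{thm:slender}, in which $K$ is now a constant. Compute $\ecc(x)$ for one vertex $x$, and let $j$ be the lowest level with $D_j\ge2\ecc(x)$. Then $\diam\le D_j<4\diam$. Every eccentricity is at least $\diam/2$, so $\delta_j<8\ecc(u)/K$ for all $u$.

Lemma~\ref{lem:accuracy} now applies to every pair of vertices. A farthest vertex from $u$ lies outside the cluster of $u$, as $36\delta_j<\ecc(u)$. The estimate of a pair depends only on the two clusters, and all clusters are nodes. All vertices lie in one window. So there are $O(n^{1-1/d})$ open clusters by Lemma~\ref{lem:sums}, and $O(1)$ hubs by Lemma~\ref{lem:hubs}b. Every hub is on every list.

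Put two closed clusters in the same group if their hub values agree after rounding up to multiples of $\delta_j$. These values are at most $D_j+\delta_j$, so there are $O(1)$ such groups. Each open cluster forms a group of its own. Closed clusters have no table entries. Hence the estimate between two distinct clusters changes by at most $2\delta_j$ if we replace them by two distinct clusters from the same respective groups.

Keep two clusters from each group, or one if the group has only one. For each kept cluster $C$, compute the largest estimate $F(C)$ to another kept cluster. This takes $O(n^{2-2/d})$ time in total.

Let $u$ lie in cluster $C_u$, and let $C$ be a kept cluster in the group of $C_u$. The clusters other than $C_u$ represent the same groups as the kept clusters other than $C$. So $F(C)$ is within $2\delta_j$ of $\max_{v\notin C_u}\est_j(u,v)$. By Lemma~\ref{lem:accuracy},
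\[
\ecc(u)\le F(C)+2\delta_j\le\ecc(u)+154\delta_j\le(1+\eps)\ecc(u).\qedhere
\]
\end{proof}

The number of groups is exponential in a power of $1/\eps$. This is the only place where our dependence on $\eps$ is not polynomial.

\subsection{Further slender graphs}

Theorem~\ref{thm:slender} applies to the following graphs whenever their edges are given.

\begin{lemma}\label{lem:classes}
The following geometric graphs are $O(1)$-slender.
\begin{enumerate}[noitemsep,label=(\alph*)]
\item Intersection graphs of convex objects, where each vertex is a point of its object, and each object contains a ball whose radius is at least a fixed fraction of the object's diameter.
\item Subgraphs of ball graphs in which every point of space lies in $O(1)$ balls.
\item Low density graphs, that is, graphs in which every ball of radius $r$ meets $O(1)$ edges of length at least $r$.
\end{enumerate}
\end{lemma}

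\begin{proof}
For (a) and (b), let the reach be twice the diameter of the object. Consider a set of vertices as in Definition~\ref{def:slender}b. Shrink each of their objects about its vertex to diameter $r/2$. The shrunken object lies inside the original, has volume $\Omega(r^d)$, and lies in a common cube of side $2r$. In case (b), a volume argument finishes the proof. In case (a), first split the cube of side $r$ into $O(1)$ cubes of diameter at most $r$. Two of our vertices in the same part are not adjacent, so their objects are disjoint, and the volume argument applies again.

For (c), let the reach of a vertex be the length of its longest edge. A cube of side $r$ is covered by $O(1)$ balls of radius $r$, so it contains $O(1)$ vertices of reach at least $r$.
\end{proof}

\section{Conclusion}

For fixed $\eps$, disc graphs with arbitrary radii admit $(1+\eps)$-approximate distance oracles with the same size and query time as unit disc graphs, and with near-linear preprocessing. The square root bound of Gudmundsson and Wong survives without a small WSPD, once it is restricted to the open clusters of a minimum spanning tree and the long edges are routed through hubs.

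Several questions remain. Our query time is $O(\eps^{-2})$, whereas for unit discs it does not depend on $\eps$~\cite{BGW}. Can this dependence be removed? Can the diameter of a disc graph be approximated in near-linear time with a polynomial dependence on $1/\eps$? We did not optimise the logarithmic factors in the preprocessing time. Is $O(n\log n)$ possible for fixed $\eps$? Finally, is there a $(1+\eps)$-approximate oracle of near-linear size and polylogarithmic query time for transmission graphs? Our clusters rely on edges being usable in both directions, so this seems to need a different argument.

\end{document}
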